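\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\G}{G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the strict plurisubharmonicity of the energy of a Hitchin representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
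\maketitle

\begin{abstract}
A Hitchin representation of a closed surface group defines an energy functional on Teichm\"uller space, which Slegers showed to be strictly plurisubharmonic. We give a short proof of this theorem. To second order, the energy is the squared $L^2$-norm of a fixed one-form minus an exact one. A single application of Stokes' theorem then shows that its Laplacian is a perfect square. The argument uses neither Toledo's theorem, nor the curvature of the symmetric space, nor the linearised harmonic map equation.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g\geq 2$ and a Hitchin representation $\rho\colon\pi_1(\Sigma)\to G$, and write $G/K$ for the symmetric space of $G$. A complex structure on $\Sigma$ singles out one $\rho$-equivariant harmonic map $\widetilde\Sigma\to G/K$. Its energy over a fundamental domain defines a smooth function $E$ on the Teichm\"uller space $\T(\Sigma)$. The purpose of this note is to give an elementary proof of the following result.

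\begin{theorem}[Slegers \cite{Sle20}]\label{thm:main}
For every Hitchin representation of $\pi_1(\Sigma)$ into $\PSL(n,\R)$, $\PSp(2n,\R)$, $\PSO(n,n+1)$ or $\G_2$, the function $E\colon\T(\Sigma)\to\R$ is strictly plurisubharmonic.
\end{theorem}

The case of $\PSL(2,\R)$ goes back to Tromba \cite{Tro92}. In general $E$ is proper, by work of Labourie \cite{Lab08}, so it has critical points, and the theorem constrains its Hessian at these points.

Most of the work behind Theorem \ref{thm:main} lies in computing the Laplacian of $E$ along a holomorphic disc. Slegers takes this computation from Toledo \cite{Tol12} and examines its equality case. Toledo differentiates the harmonicity condition to obtain two expressions for the Laplacian, and compares them using the Schwarz inequality and the Micallef--Moore formula \cite{MM88}. A curvature term remains, whose sign for symmetric spaces is a theorem of Sampson \cite{Sam86}. Kim, Wan and Zhang \cite{KWZ20} obtain an exact formula, again with a curvature term, by fibre integration on the universal curve. To\v{s}i\'c \cite{Tos24} refines Toledo's computation to an identity and determines the kernel of the Levi form for all completely reducible linear representations. More recently, Collier, Toulisse and Wentworth \cite{CTW25} and Hitchin \cite{Hit26} have studied the Levi form through the geometry of a moduli space of Higgs bundles fibred over $\T(\Sigma)$.

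We replace this computation by two observations about matrix-valued one-forms. Regard an equivariant map as a metric on a flat bundle $(V,D)$, and its derivative as an $\End(V)$-valued one-form $\Phi$. First, if the metric is changed by $e^{2s}$, then the energy becomes $\|\Phi-Ds\|^2$ up to third order in $s$, whatever the complex structure. Second, $\int_\Sigma\tr(Da\wedge Db)=0$ for all sections $a,b$. The first observation gives
\[
\tfrac12\Delta E=\|u\|^2+\|v\|^2+\|w\|^2+2\inner{w}{u}+2\inner{w}{v}
\]
for three explicit one-forms $u,v,w$. The second says that $\inner{u}{v}=0$, so the right-hand side is $\|u+v+w\|^2$. Harmonicity enters this calculation only once, as the vanishing of the first variation at the centre of the disc.

Strictness then follows by reading off one matrix entry of the Higgs field. This last step is due to Slegers, and we repeat it in full. The expansion of a gauge transformation and the second variation $\|Ds\|^2$ on a fixed surface are familiar from the theory of Donaldson \cite{Don87} and Corlette \cite{Cor88}. The Stokes identity expresses that gauge orbits of flat connections are isotropic for the form of Atiyah and Bott \cite{AB83}. Our contribution is to show that these elementary facts suffice for the whole computation. Besides basic Teichm\"uller theory, we quote only the existence, uniqueness and smooth dependence of the harmonic maps and Hitchin's description of his component. Both are also inputs in \cite{Sle20}.

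Section \ref{sec:nah} proves the two observations and states the quoted results. Section \ref{sec:psh} computes the Laplacian. Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Slegers' two corollaries on critical points.

\section{Non-Abelian Hodge correspondence}\label{sec:nah}

Let $\rho\colon\pi_1(\Sigma)\to\SL(n,\R)$ be a representation and let $V=\widetilde\Sigma\times_\rho\C^n$. We write $D$ for the flat connection on both $V$ and $\End(V)$. View $\SL(n,\R)/\SO(n)$ as the space of inner products of determinant one on $\R^n$. An equivariant map $f$ into this space is then a metric on $\widetilde\Sigma\times_\rho\R^n$, which we extend to a Hermitian metric $h$ on $V$. There is a unique decomposition
\[
D=\nabla+\Phi
\]
into a unitary connection $\nabla$ and a one-form $\Phi$ with self-adjoint values. If $H$ is the matrix of $h$ in a flat frame, then $\Phi=-\frac12H^{-1}dH$.

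Give $\End(V)$ the real inner product $(A,B)=\re\tr(AB^*)$, with adjoints taken for $h$. Self-adjoint and skew-adjoint endomorphisms are orthogonal, and $[s,\cdot\,]$ is symmetric when $s$ is self-adjoint. Let $X$ be a Riemann surface structure on $\Sigma$, with Hodge star $\star\,dz=-i\,dz$, $\star\,d\bar z=i\,d\bar z$. The $L^2$ inner product of $\End(V)$-valued one-forms is
\[
\inner{\alpha}{\beta}=\re\int_\Sigma\tr(\alpha\wedge\star\beta^*),
\]
where $(A\,dz+B\,d\bar z)^*=A^*d\bar z+B^*dz$. The invariant metric on the symmetric space is a constant multiple of $\tr\big((H^{-1}dH)^2\big)$. We fix the constant so that the energy of $f$ on $X$ is $\|\Phi\|^2$.

\begin{lemma}\label{lem:linear}
Let $s_t$ be a smooth family of self-adjoint sections of $\End(V)$ with $s_0=0$. Let $\Phi_t$ be the one-form associated to the metric $h_t=h(e^{s_t}\cdot,e^{s_t}\cdot)$. Then, uniformly for $Y$ in compact subsets of $T\Sigma$,
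\[
|\Phi_t(Y)|_{h_t}^2=|(\Phi-Ds_t)(Y)|_h^2+O(|t|^3).
\]
\end{lemma}

\begin{proof}
Write $s=s_t$ and suppress $Y$. The isometry $e^s\colon(V,h_t)\to(V,h)$ carries $D$ to
\[
D+e^sD(e^{-s})=\nabla+\Phi-Ds-\tfrac12[s,Ds]+O(|t|^3).
\]
In $Ds=\nabla s+[\Phi,s]$ the first term is self-adjoint and the second is skew-adjoint. Taking self-adjoint parts, we see that the isometry carries $\Phi_t$ to $\Phi-\nabla s-\frac12[s,[\Phi,s]]+O(|t|^3)$. Up to $O(|t|^3)$, the squared norm of this is
\[
|\Phi-\nabla s|^2-\big(\Phi,[s,[\Phi,s]]\big)=|\Phi-\nabla s|^2+|[\Phi,s]|^2=|\Phi-Ds|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stokes}
For all sections $a,b$ of $\End(V)$, the forms $Da$ and $\star(Db)^*$ are orthogonal.
\end{lemma}

\begin{proof}
Since $\star^2=-1$ and $D^2=0$, their inner product is
\[
-\re\int_\Sigma\tr(Da\wedge Db)=-\re\int_\Sigma d\tr(a\,Db)=0.\qedhere
\]
\end{proof}

\subsection{Hitchin component}

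The operator $\delbar=\nabla^{0,1}$ makes $V$ and $\End(V)$ into holomorphic bundles on $X$. Put $\phi=\Phi^{1,0}$, so that $\Phi=\phi+\phi^*$. When $f$ is harmonic, $(V,\delbar,\phi)$ is the Higgs bundle of $\rho$ on $X$.

A Hitchin representation into $\PSL(n,\R)$, $n\geq2$, is a deformation of a Fuchsian representation composed with the irreducible representation $\PSL(2,\R)\to\PSL(n,\R)$. It lifts to $\SL(n,\R)$ \cite{Hit92}. We use two standard facts about such a lift $\rho$.

\begin{itemize}
\item[(A)] For each complex structure on $\Sigma$ there is exactly one $\rho$-equivariant harmonic map to $\SL(n,\R)/\SO(n)$ \cite{Cor88}. For a smooth family of complex structures, these maps are jointly smooth in the parameter and the point of $\widetilde\Sigma$ \cite{EL81,Sle22}.
\item[(B)] On every $X$, the Higgs bundle of $\rho$ has a holomorphic splitting
\[
V=L\oplus LK_X^{-1}\oplus\dots\oplus LK_X^{1-n},
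\]
where $L$ is a line bundle and $K_X$ is the canonical bundle. In this splitting the subdiagonal entries $\phi_{j+1,j}$, which are sections of $K_X\otimes K_X^{-1}$, are non-zero constants \cite{Hit92}.
\end{itemize}

\section{Plurisubharmonicity}\label{sec:psh}

Let $\mu=m\,d\bar z\otimes\partial_z$ be a smooth Beltrami differential on $X$. For small $t=t_1+it_2$, let $X_t$ be the complex structure whose $(1,0)$-forms are the multiples of $dz+tm\,d\bar z$. Then $t\mapsto[X_t]$ is a holomorphic disc in $\T(\Sigma)$. Its tangent vector at $0$ is the Dolbeault class
\[
[\mu]\in H^1(X,K_X^{-1})=T_{[X]}\T(\Sigma),
\]
so every tangent vector arises in this way (see for example \cite{IT92}).

Define an operator $N_t$ on one-forms by $N_t\,dz=tm\,d\bar z$ and $N_t\,d\bar z=\overline{tm}\,dz$. It is real and symmetric, and $N_t^2=|t\mu|^2$. On each cotangent plane, $1+N_t$ is conformal from the structure of $X$ to that of $X_t$. Its determinant is $1-|t\mu|^2$ and its inverse is $(1-N_t)/(1-|t\mu|^2)$. Hence the $L^2$-norm on $X_t$, with $h$ kept fixed, is given by
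\begin{equation}\label{eq:norm}
\|\alpha\|_{X_t}^2=\int_X\frac{|\alpha-N_t\alpha|^2}{1-|t\mu|^2}
=\|\alpha\|^2-2\inner{N_t\alpha}{\alpha}+2\|N_t\alpha\|^2+O(|t|^3\|\alpha\|^2).
\end{equation}
Here and below, norms and inner products without a subscript refer to $X$ and $h$.

Now let $f_t$ be any smooth family of equivariant maps with $f_0=f$. The corresponding metrics can be written uniquely as $h(e^{s_t}\cdot,e^{s_t}\cdot)$, with $s_t$ self-adjoint and smooth in $t$. Define self-adjoint sections $a,b$ and a self-adjoint one-form $w$ by
\[
s_t=t_1a+t_2b+O(|t|^2),\qquad w=2\mu\phi+2(\mu\phi)^*.
\]
Since $N_t\Phi=t\mu\phi+(t\mu\phi)^*$ and $\mu\phi$ has type $(0,1)$, we have
\begin{equation}\label{eq:w}
2N_t\Phi=t_1w+t_2\,{\star w}.
\end{equation}

\begin{theorem}\label{thm:square}
Let $\mathcal E(t)$ be the energy of $f_t$ on $X_t$, and let $\Delta=\partial_{t_1}^2+\partial_{t_2}^2$. If $f_0$ is harmonic on $X$, then
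\[
\Delta\mathcal E(0)=2\,\|w+Da-\star(Db)^*\|^2.
\]
\end{theorem}

\begin{proof}
For fixed $t$, the metrics $h(e^{rs_t}\cdot,e^{rs_t}\cdot)$, $r\in\R$, are real of determinant one, so they define a variation of $f_0$. By Lemma \ref{lem:linear} their energy on $X$ has derivative $-2\inner{\Phi}{Ds_t}$ at $r=0$. As $f_0$ is harmonic, $\inner{\Phi}{Ds_t}=0$.

The same lemma gives $\mathcal E(t)=\|\Phi-Ds_t\|_{X_t}^2+O(|t|^3)$. By \eqref{eq:norm}, therefore,
\[
\mathcal E(t)=\|\Phi\|^2-2\inner{N_t\Phi}{\Phi}+\|Ds_t\|^2+4\inner{N_t\Phi}{Ds_t}+2\|N_t\Phi\|^2+O(|t|^3).
\]
The first two terms are affine in $(t_1,t_2)$. Adding the coefficients of $t_1^2$ and $t_2^2$ in the other three, and using \eqref{eq:w}, we get
\[
\tfrac12\Delta\mathcal E(0)=\|Da\|^2+\|Db\|^2+2\inner{w}{Da}+2\inner{\star w}{Db}+\|w\|^2.
\]
Put $u=Da$ and $v=-{\star(Db)^*}$. The isometry $\beta\mapsto-{\star\beta^*}$ sends $Db$ to $v$ and $\star w$ to $w$. Hence
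\[
\tfrac12\Delta\mathcal E(0)=\|u\|^2+\|v\|^2+2\inner{w}{u}+2\inner{w}{v}+\|w\|^2.
\]
This equals $\|u+v+w\|^2$, because $\inner{u}{v}=0$ by Lemma \ref{lem:stokes}.
\end{proof}

\begin{remark}
Splitting the square into its self-adjoint and skew-adjoint parts gives
\[
\Delta\mathcal E(0)=4\|2\mu\phi+\delbar\xi\|^2+4\|[\phi,\xi]\|^2,\qquad\xi=a-ib.
\]
When every $f_t$ is harmonic on $X_t$, this is, up to normalisation, the formula of \cite{KWZ20} and \cite{Tos24} for our target. Their curvature term corresponds to the skew-adjoint part.
\end{remark}

\section{Proof}\label{sec:proof}

Only $\PSL(n,\R)$ needs to be treated. Indeed, the standard embeddings of $\PSp(2n,\R)$, $\PSO(n,n+1)$ and $\G_2$ into $\PSL(d,\R)$, with $d=2n$, $2n+1$ and $7$, restrict to the irreducible representation on the principal $\PSL(2,\R)$. They therefore take Hitchin representations to Hitchin representations. The induced maps of symmetric spaces are totally geodesic and isometric up to scale, so they preserve harmonicity and multiply $E$ by a positive constant.

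\begin{proof}[Proof of Theorem \ref{thm:main}]
Lift the representation to $\SL(n,\R)$, and take a point $[X]\in\T(\Sigma)$ and a tangent vector $[\mu]$ there. By (A), Theorem \ref{thm:square} applies to the harmonic maps $f_t$ of the surfaces $X_t$, for which $\mathcal E(t)=E([X_t])$. Thus $\Delta\mathcal E(0)\geq0$.

Suppose that $\Delta\mathcal E(0)=0$. Then $w+Da-\star(Db)^*$ vanishes, and so does its self-adjoint part $w+\nabla a-\star\nabla b$. The $(0,1)$-part of the latter gives
\[
2\mu\phi+\delbar\xi=0,\qquad\xi=a-ib.
\]
Because the splitting in (B) is holomorphic, the $(2,1)$ entry of this equation reads
\[
2\phi_{2,1}\,\mu+\delbar(\xi_{2,1})=0.
\]
Here $\phi_{2,1}$ is a non-zero constant and $\xi_{2,1}$ is a smooth section of $K_X^{-1}$. So $\mu$ is $\delbar$-exact, that is, $[\mu]=0$. The Levi form of $E$ is therefore positive on every non-zero tangent vector.
\end{proof}

For completeness we derive the two consequences recorded in \cite{Sle20}. In both, $\rho$ is as in Theorem \ref{thm:main}.

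\begin{corollary}
Every critical point of $E$ has index at most $3g-3$.
\end{corollary}

\begin{proof}
The Hessian $B$ at a critical point satisfies $B(Y,Y)+B(iY,iY)>0$ for $Y\neq0$. A real subspace $W$ on which $B\leq0$ thus has $W\cap iW=0$, whence $2\dim_\R W\leq6g-6$.
\end{proof}

\begin{corollary}
Near each of its points, the set of minimisers of $E$ lies in a totally real submanifold of $\T(\Sigma)$. In particular, its Hausdorff dimension does not exceed $3g-3$.
\end{corollary}

\begin{proof}
At a minimiser, $\ker B$ is totally real by the previous proof. Choose real coordinates in which $B$ is diagonal and precisely its first $k$ diagonal entries are non-zero. Near this point the equations $\partial_1E=\dots=\partial_kE=0$ define a submanifold that is tangent to $\ker B$ and contains all nearby critical points. Being totally real is an open condition, so it remains only to shrink this submanifold.
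\end{proof}

\end{document}
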